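\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ac}{\mathrm{ac}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Continuity and rigidity of currents\\[2mm] on compact K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A cohomology class is rigid if it contains exactly one closed positive current.
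We give a criterion for rigidity that holds on every compact K\"ahler manifold
and uses neither automorphisms nor deformations. Let $\alpha$ be a nef class of
numerical dimension $\nu$ such that $\alpha^\nu$ lies in no rational subspace on
which the cup product vanishes. We prove that $\alpha$ contains at most one
positive current with continuous potentials. Such a current is the only positive
current in $\alpha$ as soon as it is smooth, or its $\nu$-th power has support
with non-empty interior, or it is a limit of K\"ahler metrics with fixed
normalized volume form in the classes $\alpha+t[\omega]$. The cohomological
hypothesis holds, for example, for all irrational nef divisor classes of square
zero on all projective surfaces. We are not able to remove the continuity
assumption.
\end{abstract}

{\small\tableofcontents}

\section{An introduction to the rigidity problem}

\subsection{Rigid currents in dynamics and in hyperk\"ahler geometry}

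Let $X$ be a connected compact K\"ahler manifold of dimension $n\ge 2$ with a
K\"ahler form $\omega$. A class $\alpha\in H^{1,1}_\R(X)$ is called {\em rigid} if
it contains exactly one closed positive current. A non-zero nef class is called
{\em parabolic} if $\alpha^n=0$. Its {\em numerical dimension} is the largest
$\nu$ such that $\alpha^\nu\neq0$.

The first rigid parabolic classes came from dynamics. They are the expanding
eigenvectors of automorphisms, studied by Cantat \cite{Ca} and by Dinh and Sibony
\cite{DS}. Groups of automorphisms give more examples, see Cantat--Dujardin
\cite{CD} and Filip--Tosatti \cite{FT}. Sibony, Soldatenkov and Verbitsky
\cite{SSV} replaced the automorphism group by the mapping class group. They
proved that on a hyperk\"ahler manifold with $b_2\ge7$ a parabolic class is rigid
if it is {\em strongly irrational}, that is, lies in no proper rational subspace
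of $H^2(X,\R)$.

The hypothesis of the last theorem is cohomological and makes sense on any
K\"ahler manifold. Its proof uses the global Torelli theorem and Ratner's theorem,
which have no counterpart on, say, a surface of general type. Our aim is to find
a direct link between irrationality and uniqueness, valid on all compact K\"ahler
manifolds.

\subsection{Non-rigid classes on complex tori}\label{sec_torus}

The following example shows what has to be excluded. Let $A$ be a complex torus
and let $x\colon A\to\R/\Z$ be a non-trivial continuous homomorphism. The form
$\theta=dx\wedge d^cx$ is closed and semipositive of rank one. For a smooth
function $g$ on the circle we have
$$
\theta+dd^c g(x)=(1+g''(x))\,\theta .
$$
Hence $[\theta]$ is not rigid, although for a general torus it is not proportional
to a rational class.

Two features of this example matter. First, $[\theta]$ has positive representatives
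with disjoint supports. Second, $[\theta]$ lies in $[dx]\wedge H^1(A,\R)$, a
rational subspace on which the cup product vanishes. The first property implies
the second on any manifold. We will show that, in the presence of continuous
potentials, non-uniqueness produces representatives of $\alpha^\nu$ with disjoint
supports.

\subsection{Earlier work}

Fu and Ouyang \cite{FO} constructed a non-rigid irrational parabolic class on a
Kummer surface, by a mechanism close to the example above. They also described
the rigid classes on tori. They proved that a parabolic class on a K3 surface is
rigid exactly when the nearby Ricci-flat metrics collapse to a point, and that
such a collapse implies rigidity on all Calabi--Yau manifolds. K3 surfaces
containing families of Levi-flat hypersurfaces were constructed earlier by Koike
and Uehara \cite{KU}. Tosatti conjectured that limits of Ricci-flat metrics on a
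K3 surface have continuous potentials \cite[Conjecture 6.2]{To}.
Theorem~\ref{thm_rigid} shows that, whenever this kind of regularity holds,
rigidity follows from a cohomological condition.

Our analytic tools are standard. They are the extremal functions of Siciak,
Bedford--Taylor and Guedj--Zeriahi \cite{BT,GZ}, and a Cauchy--Schwarz estimate
for Monge--Amp\`ere measures of the kind used in \cite{BBGZ}. The topological step
has real analogues in Keane's irrationality criterion for interval exchanges
\cite{Ke} and in McMullen's Galois flux \cite{Mc}.

\section{Statement of the main results}

\begin{defn}
Let $\alpha\neq0$ be a nef class of numerical dimension $\nu$. We call $\alpha$
{\em special} if there is a subspace $W\subset H^{2\nu}(X,\Q)$ such that
$\alpha^\nu\in W\otimes\R$ and $a\cup b=0$ for all $a,b\in W$.
\end{defn}

If a closed positive $(1,1)$-current $T$ has continuous local potentials, its
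powers $T^j$ are defined by Bedford--Taylor theory. Every other closed positive
current in the class of $T$ has the form $T+dd^cu$, where $u$ is upper
semicontinuous and becomes plurisubharmonic after adding a local potential of $T$.
We always use this representative of $u$.

\begin{thm}\label{thm_unique}
Let $\alpha$ be a non-special nef class of numerical dimension $\nu$ on a compact
K\"ahler manifold. Let $T\in\alpha$ be a closed positive current with continuous
potentials.
\begin{enumerate}
\item If $T+dd^cu\ge0$, then $u=\max_X u$ at every point of $\supp T^\nu$.
\item $T$ is the only closed positive current in $\alpha$ with continuous
potentials.
\end{enumerate}
\end{thm}

The next theorem gives uniqueness among all positive currents, however singular.
Denote by $T_{\ac}$ the absolutely continuous part of $T$, a form with $L^1$
coefficients. Given a smooth positive volume form $\mu$ of mass one and $t>0$,
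Yau's theorem provides a unique K\"ahler form $\omega_t\in\alpha+t[\omega]$ with
$\omega_t^n$ a constant multiple of $\mu$. On a Calabi--Yau manifold with its
canonical volume form, these are the Ricci-flat metrics.

\begin{thm}\label{thm_rigid}
Let $\alpha$ and $T$ be as in Theorem~\ref{thm_unique}. The class $\alpha$ is
rigid in each of the following cases:
\begin{enumerate}
\item the support of $T^\nu$ has non-empty interior;
\item the pointwise power $(T_{\ac})^\nu$ is non-zero on a set of positive
measure;
\item for some $\mu$ and some sequence $t_i\to0$, the forms $\omega_{t_i}$
converge weakly to $T$.
\end{enumerate}
In particular, every non-special class containing a smooth semipositive form is
rigid.
\end{thm}

Condition 3 is also necessary, because every limit of the forms $\omega_t$ is a
positive current in $\alpha$. The two corollaries below show that the
cohomological hypothesis is often easy to check.

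\begin{cor}\label{cor_one}
Let $\alpha$ be a nef class of numerical dimension one, for example a parabolic
class on a surface. Assume one of the following:
\begin{enumerate}
\item $\alpha$ is strongly irrational;
\item $\alpha$ lies in no rational subspace of dimension at most
$2h^{2,0}(X)+1$;
\item $\alpha\in\mathrm{NS}(X)\otimes\R$ and $\alpha$ is not proportional to a
rational class.
\end{enumerate}
Then $\alpha$ is not special. Moreover, a positive current in $\alpha$ with
continuous potentials spans an extremal ray of the cone of all closed positive
$(1,1)$-currents.
\end{cor}

\begin{cor}\label{cor_family}
Let $(\alpha_s)_{s\in S}$ be a real analytic family of nef classes of numerical
dimension $\nu$, parametrized by a connected real analytic manifold. Assume that
$\alpha_s^\nu\cup\alpha_{s'}^\nu\neq0$ for some $s,s'\in S$. Then $\alpha_s$ is
non-special for all $s$ outside a countable union of proper analytic subsets.
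\end{cor}

If $2\nu>n$, every class is special for degree reasons. In this range we have a
result only for transversally K\"ahler foliations. It complements the criterion
for tori given in \cite[Proposition 1.2]{SSV}.

\begin{thm}\label{thm_foliation}
Assume that $\alpha$ contains a smooth semipositive form of constant rank $\nu$,
with $0<\nu<n$, whose kernel is a holomorphic subbundle of $TX$. If $\alpha$ is
not rigid, then there are $1\le j\le\nu$ and $\gamma\in H_{2j}(X,\Q)$ such that
$$
\langle\alpha^j,\gamma\rangle=0,\qquad
\langle\alpha^{j-1}\cup[\omega],\gamma\rangle\neq0 .
$$
Thus $\alpha$ is a smooth point of a rational hypersurface of degree at most $\nu$
in $H^2(X,\R)$.
\end{thm}

\begin{rem}
Let $X$ be hyperk\"ahler of dimension $2m$, with Beauville--Bogomolov--Fujiki form
$q$. A parabolic class has $\nu=m$, and for $q$-isotropic classes $a,b$ the number
$\int_X a^mb^m$ is a fixed non-zero multiple of $q(a,b)^m$. The smallest rational
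subspace containing a given class is spanned over $\C$ by its
$\mathrm{Aut}(\C)$-conjugates. Hence $\alpha$ is special if and only if it lies in
a rational $q$-isotropic subspace of $H^2(X,\R)$.
\end{rem}

\begin{rem}
These results fall short of the statement one would like to have, namely that
every non-special nef class is rigid. We do not prove this, even for surfaces.
Continuity is used to make certain level sets closed. In particular our theorems
do not contain the main theorem of \cite{SSV}, which applies to fewer manifolds
but makes no assumption on potentials.
\end{rem}

\section{Monge--Amp\`ere measures in a nef class}\label{sec_MA}

In this section $\alpha\neq0$ is a nef class of numerical dimension $\nu$, special
or not. We fix a positive current $T=\theta+dd^cV$ in $\alpha$, with $\theta$
smooth and $V$ continuous.

\subsection{Bounded potentials}

We use the following facts from \cite{BT,GZ}. Products of closed positive
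$(1,1)$-currents with bounded potentials are closed positive currents. They
represent the cup products of the classes, and are continuous along decreasing
sequences of potentials with bounded limit. Integration by parts and the
Cauchy--Schwarz inequality are valid for differences of bounded
quasi-plurisubharmonic functions. An inequality between two
quasi-plurisubharmonic functions that holds almost everywhere holds everywhere.

For $0\le t\le1$ put
$$
\HH_t=\{u\colon X\to\R \text{ bounded}\ :\ V+u \text{ is $(\theta+t\omega)$-psh}\}.
$$
The set $\HH_0$ contains the constants and is stable under taking maxima. Since
$V$ is continuous, its elements are upper semicontinuous.

For $t>0$ and $u\in\HH_t$ define the probability measure
$$
\mu_t(u)=v_t^{-1}(T+t\omega+dd^cu)^n,\qquad v_t=\int_X(\alpha+t[\omega])^n .
$$
For $u\in\HH_0$ write $T_u=T+dd^cu$. The positive current $T_u^j$ represents
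$\alpha^j$, so it vanishes for $j>\nu$ and is non-zero for $j=\nu$. We may
therefore define the probability measure
$$
\mu_0(u)=\frac{T_u^\nu\wedge\omega^{n-\nu}}{\int_X\alpha^\nu\cup[\omega]^{n-\nu}} .
$$
It has the same support as $T_u^\nu$. The expansion
$$
(T_u+t\omega)^n=\sum_{j\le\nu}\binom nj t^{n-j}\,T_u^j\wedge\omega^{n-j}
$$
shows that, for $u\in\HH_0$,
\begin{equation}\label{eq_tv}
\mu_t(u)\longrightarrow\mu_0(u)\quad\text{in total variation as } t\to0 .
\end{equation}

\subsection{An estimate independent of the volume}

The volumes $v_t$ tend to zero when $\alpha$ is parabolic. The point of the next
lemma is that its constant does not depend on $t$.

\begin{lem}\label{lem_CS}
Let $t>0$ and $w,w',u_1,u_2\in\HH_t$, and put $f=u_1-u_2$. Then
$$
\left|\int_X f\,d\mu_t(w')-\int_X f\,d\mu_t(w)\right|^2
\le 2n\,\sup_X|f|\int_X(w'-w)\,\bigl(d\mu_t(w)-d\mu_t(w')\bigr).
$$
\end{lem}

\begin{proof}
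Put $g=w'-w$ and
$$
R=v_t^{-1}\sum_{j=0}^{n-1}(T+t\omega+dd^cw')^j\wedge(T+t\omega+dd^cw)^{n-1-j}.
$$
Then $\mu_t(w')-\mu_t(w)=dd^cg\wedge R$. Integration by parts and the
Cauchy--Schwarz inequality give
$$
\left|\int_X f\,dd^cg\wedge R\right|^2\le
\int_X df\wedge d^cf\wedge R\ \int_X dg\wedge d^cg\wedge R .
$$
The last factor equals $-\int_X g\,dd^cg\wedge R$, which is the integral in the
statement. The first factor equals $-\int_X f\,dd^cf\wedge R$. The measure
$dd^cf\wedge R$ is the difference of the two positive measures
$(T+t\omega+dd^cu_i)\wedge R$, each of mass $n$. So the first factor is at most
$2n\sup_X|f|$.
\end{proof}

\subsection{Localization}

In a K\"ahler class the Monge--Amp\`ere measure can be concentrated on any compact
set of positive measure. In a parabolic class this is false, since the class may
be rigid. What remains true is that the measure can be concentrated as far as the
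functions in $\HH_0$ can tell.

\begin{prop}\label{prop_local}
Let $E\subset X$ be a compact set of positive Lebesgue measure. There is a
function $w_E\in\HH_0$ with the following properties.
\begin{enumerate}
\item $w_E\ge0$, and $w_E=0$ almost everywhere on $E$.
\item If $f$ is a difference of two elements of $\HH_0$ and $f=0$ on $E$, then
$\int_X f\,d\mu_0(w_E)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1.} For $0<t\le1$ consider the weighted extremal function
$$
\varphi_t=\bigl(\sup\{\varphi\ :\ \varphi \text{ is $(\theta+t\omega)$-psh and }
\varphi\le V \text{ on } E\}\bigr)^* ,
$$
where the star denotes upper semicontinuous regularization. The
$(\theta+\omega)$-psh functions with supremum zero form a bounded subset of
$L^1(X)$. Integrating over $E$, we see that all competitors $\varphi$ are bounded
above by a constant independent of $t$. The function $V$ is itself a competitor.

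Hence the functions $w_t=\varphi_t-V\in\HH_t$ are non-negative and uniformly
bounded. They vanish almost everywhere on $E$, since regularization changes the
supremum only on a null set. By the usual balayage argument \cite{BT,GZ}, the
measure $\mu_t(w_t)$ vanishes on $X\setminus E$.

The family of competitors shrinks as $t$ decreases. So $w_t$ decreases at every
point to a function $w_E\in\HH_0$ that has the first property.

{\em Step 2.} Since $w_t\ge w_E$, we have
$$
\int_X(w_t-w_E)\bigl(d\mu_t(w_E)-d\mu_t(w_t)\bigr)\le\int_X(w_t-w_E)\,d\mu_t(w_E).
$$
The right-hand side tends to zero, by (\ref{eq_tv}) and dominated convergence for
the measure $\mu_0(w_E)$. If $f$ is as in the statement, then
$\int_X f\,d\mu_t(w_t)=0$ for all $t$. Lemma~\ref{lem_CS} now gives
$\int_X f\,d\mu_t(w_E)\to0$, and we conclude by (\ref{eq_tv}).
\end{proof}

\begin{cor}\label{cor_level}
Let $u\in\HH_0$ and $c\in\R$.
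\begin{enumerate}
\item If $c<\max_Xu$, then $E=\{u\ge c\}$ is compact of positive measure, and
$\supp T_{w_E}^\nu\subset E$.
\item If $c>\inf_Xu$, there is $w\in\HH_0$ such that $\mu_0(w)(\{u>c\})=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $E$ is closed by upper semicontinuity. If it were a null set, we
would have $V+u\le V+c$ almost everywhere, hence everywhere, contrary to the
choice of $c$. The function $f=\max(u,c)-u$ vanishes on $E$ and is positive
outside $E$. By Proposition~\ref{prop_local}, the open set $X\setminus E$ has
$\mu_0(w_E)$-measure zero.

In the second case, choose a closed coordinate ball $E$ in the non-empty open set
$\{u<c\}$ and apply the proposition to $f=\max(u,c)-c$.
\end{proof}

\section{Supports of currents and rational subspaces}

\begin{lem}\label{lem_top}
Let $\alpha\neq0$ be a nef class of numerical dimension $\nu$. If $\alpha^\nu$ is
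represented by two closed currents with disjoint supports, then $\alpha$ is
special.
\end{lem}

\begin{proof}
Let $U_1,U_2$ be the complements of the two supports. They are open and cover $X$.
Put
$$
W_i=\ker\bigl(H^{2\nu}(X,\Q)\to H^{2\nu}(U_i,\Q)\bigr),\qquad W=W_1\cap W_2 .
$$
With rational or real coefficients, the kernel of restriction to $U_i$ is the
annihilator of the image of $H_{2\nu}(U_i,\Q)$. So the kernel with real
coefficients is $W_i\otimes\R$. It contains $\alpha^\nu$, and therefore
$\alpha^\nu\in W\otimes\R$.

Let $a,b\in W$. Then $a$ lifts to $H^{2\nu}(X,U_1)$ and $b$ lifts to
$H^{2\nu}(X,U_2)$. Their product lifts to $H^{4\nu}(X,U_1\cup U_2)=0$.
\end{proof}

\section{Proofs}

We keep the notation of section~\ref{sec_MA} and put $K=\supp T^\nu$.

\subsection{Proof of Theorem \ref{thm_unique}}

{\em Part 1.} Normalize $u$ by $\max_Xu=0$. Replacing $u$ by $\max(u,-1)$, we may
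assume that $u\in\HH_0$. Fix $\delta>0$ and put
$$
E=\{u\ge-\delta\},\qquad w=w_E,\qquad M=\max_Xw\ge0 .
$$
We claim that $M=0$. Suppose that $M>0$, and consider
$$
h=w+\frac M\delta\max(u,-\delta).
$$
Almost everywhere on $E$ we have $w=0$, so $h\le0$. Outside $E$ we have
$h=w-M\le0$. The functions $h+(1+M/\delta)V$ and $(1+M/\delta)V$ are both
quasi-plurisubharmonic, hence $h\le0$ everywhere.

In particular $w\le M/3$ wherever $u\ge-\delta/3$. So the closed sets
$$
\{u\ge-\delta/3\}\qquad\text{and}\qquad\{w\ge M/2\}
$$
are disjoint. By Corollary~\ref{cor_level}(1), applied to $u$ and to $w$, each of
them contains the support of a closed current representing $\alpha^\nu$. By
Lemma~\ref{lem_top} the class $\alpha$ is special, a contradiction.

Thus $w=0$ and $T_w=T$. Corollary~\ref{cor_level}(1) gives
$K\subset\{u\ge-\delta\}$. Since $\delta$ was arbitrary, $u=0$ on $K$.

\medskip
{\em Part 2.} Let $S=T+dd^cu$ be another positive current with continuous
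potentials. By Part 1, $u=\max_Xu$ on $\supp T^\nu$. Exchanging the roles of $S$
and $T$, we get $u=\min_Xu$ on $\supp S^\nu$. These supports meet, by
Lemma~\ref{lem_top}. Hence $u$ is constant. \qed

\subsection{Proof of Theorem \ref{thm_rigid}}

Suppose that $\alpha$ is not rigid. Truncating a potential as above, we obtain a
non-constant $u\in\HH_0$ with $\max_Xu=0$. By Theorem~\ref{thm_unique}, $u=0$ on
$K$. Apply Corollary~\ref{cor_level}(2) with $\inf_Xu<c<0$. We get $w\in\HH_0$
such that
\begin{equation}\label{eq_null}
\mu_0(w)(K)=0 .
\end{equation}
By Theorem~\ref{thm_unique} again, $w$ is constant on $K$.

\medskip
{\em Case 1.} On the interior of $K$ we have $T_w=T$, so $\mu_0(w)=\mu_0(0)$
there. A non-empty open subset of the support of $\mu_0(0)$ has positive measure.
This contradicts (\ref{eq_null}).

\medskip
{\em Case 2.} For every $w'\in\HH_0$ there is an inequality of measures
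\begin{equation}\label{eq_ac}
T_{w'}^\nu\wedge\omega^{n-\nu}\ge\bigl((T_{w'})_{\ac}\bigr)^\nu\wedge\omega^{n-\nu}.
\end{equation}
Indeed, mollify a local potential. The mollified forms converge to
$(T_{w'})_{\ac}$ almost everywhere, their $\nu$-th powers converge weakly to
$T_{w'}^\nu$, and Fatou's lemma applies. Taking $w'=0$, we see that
$(T_{\ac})^\nu$ vanishes almost everywhere outside $K$. By assumption it is then
non-zero on a subset of $K$ of positive Lebesgue measure.

We use the following result \cite[Theorem 1.1]{APR}: if the Laplacian of a locally
integrable function is a locally finite measure, then the absolutely continuous
part of this measure vanishes almost everywhere on each level set of the function.
Apply it to $w$ in a chart, for the Laplacians of finitely many constant Hermitian
metrics whose inverses span the space of Hermitian matrices. It shows that
$(dd^cw)_{\ac}=0$ almost everywhere on $K$. Hence $(T_w)_{\ac}=T_{\ac}$ almost
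everywhere on $K$, and (\ref{eq_ac}) with $w'=w$ contradicts (\ref{eq_null}).

\medskip
{\em Case 3.} Write $\omega_{t_i}=T+t_i\omega+dd^cg_i$, with $g_i\in\HH_{t_i}$
normalized by $\int_Xg_i\,d\mu=0$. Then $\mu_{t_i}(g_i)=\mu$. The convergence
$\omega_{t_i}\to T$ implies that $V+g_i\to V$ in $L^1(X)$. Since $V$ is
continuous, Hartogs' lemma gives $\limsup_i\max_Xg_i\le0$. We also have
$$
\int_Xg_i\,\bigl(d\mu_{t_i}(0)-d\mu\bigr)=\int_Xg_i\,d\mu_{t_i}(0)\le\max_Xg_i .
$$
Apply Lemma~\ref{lem_CS} to the potentials $0$ and $g_i$, with $f=u$. Together
with (\ref{eq_tv}), it gives
$$
\int_Xu\,d\mu=\lim_{i\to\infty}\int_Xu\,d\mu_{t_i}(0)=\int_Xu\,d\mu_0(0)=0 .
$$
As $u\le0$, it follows that $u=0$ almost everywhere, hence everywhere. This is a
contradiction.

\medskip
Finally, if $T$ is smooth, then $T^\nu$ is a non-zero smooth form, and we are in
Case 1. \qed

\subsection{Proof of Corollary \ref{cor_one}}

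Suppose that $\alpha$ is special, and let $W\subset H^2(X,\Q)$ be the smallest
subspace with $\alpha\in W\otimes\R$. Then $W$ is isotropic for the form
$$
Q(a,b)=\int_Xa\cup b\cup[\omega]^{n-2}.
$$
By the Hodge--Riemann relations, $Q$ has signature $(2h^{2,0}+1,\,h^{1,1}-1)$ on
$H^2(X,\R)$ and signature $(1,\,h^{1,1}-1)$ on $H^{1,1}_\R(X)$. Hence $W$ is a
proper subspace, of dimension at most $2h^{2,0}+1$. If
$\alpha\in\mathrm{NS}(X)\otimes\R$, then $W\subset H^{1,1}_\R(X)$ and $\dim W=1$.
This contradicts each of the three assumptions.

Now let $T\in\alpha$ have continuous potentials, and write $T=S+S'$ with $S,S'$
closed and positive, and $S\neq0$. Local potentials of $S$ and $S'$ are upper
semicontinuous and have a continuous sum, so both are continuous. Since
$T\wedge T=0$, we get $S\wedge S=S\wedge T=0$. Thus $[S]$ and $\alpha$ span a
$Q$-isotropic subspace of $H^{1,1}_\R(X)$, and $[S]=c\alpha$ for some $c>0$. By
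Theorem~\ref{thm_unique}, $S=cT$. \qed

\subsection{Proof of Corollary \ref{cor_family}}

There are only countably many subspaces $W\subset H^{2\nu}(X,\Q)$ on which the cup
product vanishes. For each of them, the condition $\alpha_s^\nu\in W\otimes\R$
defines an analytic subset of $S$. This subset is proper, since it cannot contain
both of the given points $s$ and $s'$. \qed

\subsection{Proof of Theorem \ref{thm_foliation}}

Let $\theta\in\alpha$ be the given form and let $\FF$ be its kernel foliation. The
leaves have complex dimension $k=n-\nu>0$. Since $\theta$ is closed, it is basic.
Since $\FF$ is holomorphic, $\theta$ defines a transverse K\"ahler metric. In
particular $\FF$ is a Riemannian foliation. We use two facts about Riemannian
foliations on closed connected manifolds.
\begin{itemize}
\item The closure of a leaf is a submanifold, on which the induced foliation is
Riemannian \cite{Mo}.
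\item If the foliation is transversally oriented of codimension $r$ and the basic
cohomology group $H^r_b$ is non-zero, then $H^r_b\simeq\R$ and the pairings
$H^i_b\times H_b^{r-i}\to H_b^r$ are perfect \cite{EH}.
\end{itemize}

{\em Step 1.} We show, as in \cite[Proposition 1.2]{SSV}, that some leaf is not
dense. Let $u$ be a non-constant $\theta$-psh function. It is plurisubharmonic on
the leaf through a maximum point, hence equal to $\max_Xu$ on this leaf. By upper
semicontinuity the same holds on the closure of the leaf. So this closure is a
proper submanifold.

Let $N$ be this submanifold if it is orientable, and its orientation cover
otherwise. Let $\iota\colon N\to X$ be the natural map. The induced foliation on
$N$ is Riemannian and transversally oriented, of real codimension $r<2\nu$.

{\em Step 2.} Since $\omega$ is closed, the functional
$$
\eta\longmapsto\int_N\eta\wedge\iota^*\omega^k
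$$
is well defined on $H_b^r(N)$. It is non-zero on the transverse volume form,
because $\omega^k$ restricts to a volume form on each leaf. Hence basic Poincar\'e
duality holds on $N$, and this functional is an isomorphism $H^r_b(N)\to\R$.

{\em Step 3.} The basic form $\iota^*\theta^\nu$ vanishes, since $2\nu>r$. Let $j$
be the smallest integer with $\iota^*\alpha^j=0$ in $H^{2j}(N,\R)$. Then
$1\le j\le\nu$, and $\iota^*\theta^{j-1}$ has a non-zero basic class. By Step 2
there is a closed basic form $\eta$ such that
$$
\int_N\iota^*\theta^{j-1}\wedge\eta\wedge\iota^*\omega^k\neq0 .
$$
As $k\ge1$, the class $\iota^*(\alpha^{j-1}\cup[\omega])$ is non-zero. Choose
$\gamma_0\in H_{2j}(N,\Q)$ on which it does not vanish. Then
$\gamma=\iota_*\gamma_0$ has the required properties. \qed

\end{document}
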